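\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bb}{\mathbf b}
\newcommand{\xx}{\mathbf x}
\newcommand{\rad}{\operatorname{rad}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Bilinear Kloosterman Sums Over Arbitrary Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $I_1$ and $I_2$ be intervals, by which we always mean finite sets of consecutive integers, and let $(a,q)=1$. Our subject is the bilinear Kloosterman sum
$$S=\mathop{\sum_{m\in I_1}\sum_{n\in I_2}}_{(mn,q)=1}\alpha_m\beta_n\,e\Bigl(\frac{a\overline{mn}}{q}\Bigr),$$
where $|\alpha_m|,|\beta_n|\leq 1$, $e(x)=e^{2\pi ix}$ and the bar denotes an inverse modulo $q$. We measure the saving over the trivial estimate by
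$$\Delta_q(Y)=\sup\frac{|S|}{|I_1||I_2|}.$$
The supremum is over all $a$, all coefficients, and all intervals of length at least $Y$, wherever they lie. One expects that for each $\eta>0$ there is a $\delta>0$ for which
\begin{equation}\label{conj}
\Delta_q(q^\eta)\ll_\eta q^{-\delta}.
\end{equation}
For prime $q$ this would follow, by Cauchy's inequality, from Hooley's Hypothesis $R^*$ on short Kloosterman sums, \cite{hooley}. We shall prove (\ref{conj}) for almost all moduli and for almost all prime moduli.

Much is known when both intervals begin at the origin. Karatsuba, \cite{karatsuba}, found a method which handles very short sums of this kind, and its range was extended by Bourgain and Garaev, \cite[Theorem 8]{bg} and \cite[Theorem 3]{bgrings}. For instance, if $I_1=I_2=[1,N]$ with $N\asymp q^{\frac{1}{2k-1}}$ for some $k\in\N$, then they show that
\begin{equation}\label{initial}
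S\ll_{k,\epsilon} N^2q^{-\frac{1}{2k^2(2k-1)}+\epsilon}.
\end{equation}
Estimates on average over $q$, for dyadic intervals, are given by Fouvry and Shparlinski, \cite{foushpar}, and by Irving, \cite[Lemma 3.1]{irving}. All of these arguments clear the denominators in a congruence between reciprocals, and they rely on the variables themselves being small.

For intervals in arbitrary position the known ranges are far more restricted. If $q=p$ is prime then Bourgain, \cite{bourgain}, saves a power of $p$ provided that
$$|I_1||I_2|>p^{\frac12+\epsilon}.$$
An explicit version is due to Baker, \cite{baker}. Bourgain and Garaev, \cite[Theorem 7]{bg}, go below this threshold in the unbalanced range
$$|I_1|>p^{\frac1{18}},\qquad |I_2|>p^{\frac5{12}+\epsilon}.$$
Shorter intervals have required either a modulus with a convenient factorisation, as in Heath-Brown's work \cite{hb}, or additional variables. Sums in $r$ variables were studied by Luo, \cite{luo}, and Shparlinski, \cite{shpar}, and \cite[Theorem 12]{bg} allows intervals of length $p^{C/r^2}$ for an absolute constant $C$. We know of no nontrivial bound for two arbitrary intervals of length less than $p^{\frac14-\epsilon}$, even for almost all $p$.

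Our first result removes the restriction on the position of the intervals, on average over the modulus. Here and below $q\sim Q$ means that $Q\leq q<2Q$, and we assume that $Q\geq 2$.

\begin{thm}\label{main}
Let $k\geq 3$ be an integer and let $\epsilon>0$. If $Y\geq Q^{\frac1{2k-1}}$ then
$$\sum_{q\sim Q}\Delta_q(Y)\ll_{k,\epsilon}Q^{1-\frac1{2k^2(2k-1)}+\epsilon}.$$
\end{thm}

Since $k$ is at our disposal, this is nontrivial as soon as $Y$ is a fixed positive power of $Q$. Thus for each $\eta>0$ there is a $\delta\gg\min(\eta,1)^3$ such that (\ref{conj}) holds for all but $O_\eta(Q^{1-\delta})$ moduli $q\sim Q$, and in particular for almost all primes. The exceptional set does not depend on the intervals, on $a$ or on the coefficients. By fixing all but two of the variables we see that, for the same moduli, there is a saving of $q^{-\delta}$ in every incomplete multiple Kloosterman sum
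$$\mathop{\sum_{n_1\in I_1}\cdots\sum_{n_r\in I_r}}_{(n_1\cdots n_r,q)=1}e\Bigl(\frac{a\overline{n_1\cdots n_r}+a_1n_1+\ldots+a_rn_r}{q}\Bigr)$$
with $r\geq 2$, $(a,q)=1$ and $|I_1|,|I_2|\geq q^\eta$. We do not prove (\ref{conj}) for every modulus, and our method says nothing about the case $r=1$.

Karatsuba's method succeeds if, for the congruence
\begin{equation}\label{introcong}
\overline{t+b_1}+\ldots+\overline{t+b_k}\equiv\overline{t+b_{k+1}}+\ldots+\overline{t+b_{2k}}\pmod q
\end{equation}
with $1\leq b_i\leq H$, one can save a little more than $q^{\frac12}$ over the trivial count $H^{2k}$. When $t=0$ one can average over $q$ by counting the divisors of the numerator, as in \cite{foushpar} and \cite[Lemma 2.3]{irving}. In our problem $t$ varies arbitrarily with $q$. We therefore take two solutions at a time and count the divisors of a resultant, in which $t$ no longer appears. This saves exactly $q^{\frac12}$. The remaining power comes from letting $t$ run through many consecutive values, only a few of which can be associated with any one pair of solutions.

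Resultants were used in this way by Bourgain, Garaev, Konyagin and Shparlinski, \cite{bgks}, who treat the analogue of (\ref{introcong}) with products in place of sums of reciprocals, for almost all primes and all $t$. Shparlinski, \cite{shparmono}, applies such multiplicative bounds to multiple exponential sums. Our Lemma \ref{meansquare} is an additive counterpart of the estimate in \cite{bgks}, which also covers composite moduli.

The argument uses nothing about the function $1/X$ except that it has a pole. If $f=U/V$, with $U,V\in\Z[X]$ coprime, we interpret $f(n)$ modulo $q$ as $U(n)\overline{V(n)}$, and we omit from all sums those $n$ for which $(V(n),q)>1$. Given two such functions $f,g$ and an integer $d\geq 0$, we define $\Delta_q(Y;f,g,d)$ in the same way as $\Delta_q(Y)$ but with
\begin{equation}\label{general}
S=\sum_{m\in I_1}\sum_{n\in I_2}\alpha_m\beta_n\,e\Bigl(\frac{af(m)g(n)}{q}+P_n(m)\Bigr).
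\end{equation}
The supremum now also runs over all choices of real polynomials $P_n$ of degree at most $d$.

\begin{thm}\label{rational}
Suppose that neither of $f,g\in\Q(X)$ is a polynomial. Let $d\geq0$, put $c=1+\frac12d(d+1)$, and let $k\geq 3c$ be an integer. If $\epsilon>0$ and $Y\geq Q^{\frac{c}{2k-c}}$ then
$$\sum_{q\sim Q}\Delta_q(Y;f,g,d)\ll_{f,g,k,\epsilon}Q^{1-\frac1{2k^2(2k-c)}+\epsilon}.$$
\end{thm}

Once again $Y$ may be any fixed power of $Q$. The case $d=1$ includes the phase $(a\overline{mn}+bmn)/q$, uniformly in $b$. Some hypothesis on $f$ and $g$ is necessary. If both lie in $\Z[X]$ then there is no cancellation when $a=1$ and $I_1=I_2=[1,q^\eta]$ with $\eta$ small.

Finally we give an application to the points of the surface $xyz\equiv a$ in a box with two very short sides.

\begin{thm}\label{box}
For each $\eta>0$ there is a $\delta>0$ such that all but $O_\eta(Q^{1-\delta})$ moduli $q\sim Q$ have the following property. Let $(a,q)=1$ and let $I_1,I_2,I_3$ be intervals with $|I_1|,|I_2|\geq Q^\eta$ and $|I_3|\leq q$. Then, for any sets $A_1\subseteq I_1$ and $A_2\subseteq I_2$ of integers coprime to $q$, the number of $(x,y,z)\in A_1\times A_2\times I_3$ with $xyz\equiv a\pmod q$ is
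$$\frac{|A_1||A_2||I_3|}{q}+O_\eta\bigl(|I_1||I_2|Q^{-\delta}\bigr).$$
\end{thm}

In particular, when such a modulus is large, the congruence has a solution in every box whose sides are at least $Q^\eta$, $Q^\eta$ and $Q^{1-\frac\delta2}$.

To illustrate how the various bounds are related, suppose that $q\sim Q$ and that both intervals have length about $Q^{\frac15}$.

\begin{enumerate}
\item If the intervals begin at the origin then (\ref{initial}) saves $Q^{\frac1{90}-\epsilon}$ for each $q$.
\item If they are in arbitrary position then the bilinear estimates of \cite{baker,bourgain,bg} save nothing.
\item Theorem \ref{main} saves $Q^{\frac1{90}-\epsilon}$ on average, even when the worst position is chosen for each $q$.
\end{enumerate}

The exponents in (\ref{initial}) and Theorem \ref{main} agree in the same way for every $k\geq 3$.

\section{Lemmas}

In this section we fix $k\in\N$ and a rational function $f=U/V$, where $U,V\in\Z[X]$ are coprime and $\deg V\geq 1$. We put $D=\max(\deg U,\deg V)$. Implied constants may depend on $U,V,k$ and $\epsilon$, and the value of $\epsilon$ may change from line to line.

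Let $H\geq 2$ be an integer and let $\mathcal B=\{1,\ldots,H\}^{2k}$. Set $\kappa_i=1$ for $i\leq k$ and $\kappa_i=-1$ for $i>k$. To each $\bb\in\mathcal B$ we attach the rational function
$$F_\bb(X)=\sum_{i=1}^{2k}\kappa_if(X+b_i).$$
We call $\bb$ diagonal if $b_{k+1},\ldots,b_{2k}$ is a permutation of $b_1,\ldots,b_k$. There are at most $k!H^k$ diagonal vectors. We write $J_f(q;t)$ for the number of $\bb\in\mathcal B$ satisfying
\begin{equation}\label{cong}
\Bigl(\prod_{i=1}^{2k}V(t+b_i),q\Bigr)=1,\qquad\sum_{i=1}^{2k}\kappa_if(t+b_i)\equiv 0\pmod q.
\end{equation}

We begin by recording some properties of the numerator of $F_\bb$.

\begin{lem}\label{numerator}
If $\bb\in\mathcal B$ is not diagonal then there is a nonzero $R_\bb\in\Z[X]$ with the following properties.
\begin{enumerate}
\item Its degree is at most $2kD$, its coefficients are at most $H^{O(1)}$ in modulus, and its leading coefficient is $O(H^k)$.
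\item Its complex roots are precisely the zeros of $F_\bb$.
\item If (\ref{cong}) holds then $q\mid R_\bb(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s_j=\sum_i\kappa_ib_i^j$, so that $s_0=0$. As $\bb$ is not diagonal, Newton's identities show that there is a least $j$ with $s_j\neq0$, and that $1\leq j\leq k$. The derivative $f^{(j)}$ has a pole, so it is not identically zero. Hence $f^{(j)}(X)$ is asymptotic to $c_jX^{e_j}$ as $X\to+\infty$, for some $c_j\neq0$ and $e_j\in\Z$, and $f^{(j+1)}(X)\ll X^{e_j-1}$. Taylor's theorem now gives
$$F_\bb(X)=\frac{s_jc_j}{j!}X^{e_j}+O_\bb(X^{e_j-1}).$$
Put $W=\prod_iV(X+b_i)$. It follows that $WF_\bb$ is a nonzero polynomial in $\Z[X]$ whose leading coefficient is $O(|s_j|)=O(H^k)$. Its degree is at most $2kD$ and its coefficients are bounded by $H^{O(1)}$.

Let $G$ be the greatest common divisor of $W$ and $WF_\bb$ in $\Q[X]$, scaled to be a primitive integer polynomial, and define $R_\bb=WF_\bb/G$. By Gauss's lemma both $R_\bb$ and $W/G$ lie in $\Z[X]$. The first assertion follows, since a factor in $\Z[X]$ of a nonzero polynomial of bounded degree and height $A$ has height $O(A)$. The second holds because $F_\bb=R_\bb/(W/G)$ is in lowest terms. Finally, (\ref{cong}) implies that $q\mid R_\bb(t)G(t)$, and $G(t)$ is coprime to $q$ because it divides $W(t)$.
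\end{proof}

We will need to know that few of the $R_\bb$ vanish at any given complex number. The next lemma prepares for this.

\begin{lem}\label{algebraic}
Let $\theta$ be an algebraic number of degree $r$. For $b\in\Z$ with $\theta+b\neq0$, let $m(b)$ be the positive generator of the ideal
$$\{m\in\Z:\ m/(\theta+b)\text{ is an algebraic integer}\}.$$
Then, for any $u\in\N$, we have
$$\#\{b:m(b)=u\}\ll_{r,\epsilon}u^\epsilon$$
and
$$\#\{1\leq b\leq H:u\mid m(b)\}\ll_{r,\epsilon}u^\epsilon\Bigl(1+\frac Hu\Bigr).$$
\end{lem}
\begin{proof}
In $K=\Q(\theta)$ we write $(\theta+b)=\mathfrak n_b\mathfrak d^{-1}$ with coprime integral ideals $\mathfrak n_b$ and $\mathfrak d$. The ideal $\mathfrak d$ is independent of $b$, and $m(b)\Z=\mathfrak n_b\cap\Z$.

If $m(b)=u$ then $\mathfrak n_b$ divides $u$, which leaves at most $\tau(u)^r$ possibilities for it. Each of these determines $|N_{K/\Q}(\theta+b)|$. This norm is a polynomial of degree $r$ in $b$, so each possibility arises from at most $2r$ values of $b$. This proves the first bound.

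Now suppose that $u\mid m(b)$ and that $p^e\,\|\,u$ with $e\geq1$. There must be a prime ideal $\mathfrak p\mid p$ for which
$$v_{\mathfrak p}(\theta+b)>(e-1)v_{\mathfrak p}(p).$$
If $b$ and $b'$ both satisfy this inequality, with the same $\mathfrak p$, then $p^e\mid b-b'$. Thus $b$ lies in one of at most $r$ classes modulo $p^e$, and so in one of at most $r^{\omega(u)}$ classes modulo $u$. This proves the second bound.
\end{proof}

When $f(X)=1/X$ the following result is due to Bourgain and Garaev, \cite[Lemma 6]{bg}, the case $\sigma=0$ going back to Karatsuba, \cite{karatsuba}. As in \cite{bg}, we count the solutions in two different ways and multiply the resulting bounds.

\begin{lem}\label{complex}
Uniformly for $\sigma\in\C$, the number of non-diagonal $\bb\in\mathcal B$ with $R_\bb(\sigma)=0$ is $O(H^{k+\epsilon})$.
\end{lem}
\begin{proof}
We may assume that there is at least one such $\bb$. By Lemma \ref{numerator}, $\sigma$ is then algebraic, with degree $O(1)$ and logarithmic height $O(\log H)$. Let
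$$\mathcal G=\{1\leq b\leq H:V(\sigma+b)\neq0\}.$$
We first bound the number $T$ of solutions to
\begin{equation}\label{equation}
\sum_{i=1}^{2k}\kappa_if(\sigma+b_i)=0,\qquad b_i\in\mathcal G.
\end{equation}
For $b\in\mathcal G$ the number $f(\sigma+b)$ also has degree $O(1)$ and logarithmic height $O(\log H)$. We may therefore fix a positive integer $z(b)\leq H^{O(1)}$ such that $z(b)f(\sigma+b)$ is an algebraic integer.

Fix a root $\xi$ of $V$. We claim that there is a $C\in\N$, depending only on $U$ and $V$, with the following property: if $V(x)\neq0$, $z\in\N$ and $zf(x)$ is an algebraic integer, then so is $Cz/(x-\xi)$. To see this, observe that $1/(x-\xi)$ is a root of the polynomial
$$\frac{zZ^D}{U(\xi)}\bigl(U(\xi+Z^{-1})-f(x)V(\xi+Z^{-1})\bigr)$$
in $Z$. Its leading coefficient is $z$. Its other coefficients have the form $\gamma z+\gamma'zf(x)$, where $\gamma,\gamma'$ come from a finite set of algebraic numbers determined by $U$ and $V$. We take $C$ to be a common denominator for this set. Then $1/(x-\xi)$ is a root of a polynomial with algebraic integer coefficients and leading coefficient $Cz$, and the claim follows.

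Define $m(b)$ as in Lemma \ref{algebraic}, with $\theta=\sigma-\xi$. If (\ref{equation}) holds then $f(\sigma+b_i)\prod_{j\neq i}z(b_j)$ is an algebraic integer for each $i$. By the claim, $m(b_i)$ divides $C\prod_{j\neq i}z(b_j)$. We can therefore write
$$m(b_i)=u_iv_i,\qquad u_i\mid C\prod_{j<i}z(b_j),\qquad v_i\mid\prod_{j>i}z(b_j).$$
We divide the solutions into $O((\log H)^{4k})$ classes, in each of which $u_i\sim A_i$ and $v_i\sim B_i$ for certain $A_i,B_i\geq1$. Let $T'$ be the size of one class.

Choose $b_1,b_2,\ldots,b_{2k}$ in this order. Once the $b_j$ with $j<i$ are known there are $O(H^\epsilon)$ possibilities for $u_i$. Given $u_i$, the second bound of Lemma \ref{algebraic} leaves $O(H^\epsilon(1+H/A_i))$ choices for $b_i$. The first bound, summed over $v_i\sim B_i$, leaves $O(H^\epsilon B_i)$ choices. Hence
$$T'\ll H^\epsilon\prod_{i=1}^{2k}\min\Bigl(1+\frac H{A_i},B_i\Bigr).$$
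Choosing the variables in the opposite order gives, in the same way,
$$T'\ll H^\epsilon\prod_{i=1}^{2k}\min\Bigl(1+\frac H{B_i},A_i\Bigr).$$
If $A_i\leq H$ then the product of the two $i$th factors is at most $(2H/A_i)A_i$. If $A_i>H$ then it is at most $2(1+H)$. It follows that $T'^2\ll H^{2k+\epsilon}$, whence $T\ll H^{k+\epsilon}$.

It remains to allow for vectors in which some of the $\sigma+b_i$ are poles of $f$. For $1\leq b\leq H$ let $\phi(b)$ be the constant term in the Laurent expansion of $f$ about $\sigma+b$. If $R_\bb(\sigma)=0$ then $F_\bb$ vanishes at $\sigma$, so that $\sum_i\kappa_i\phi(b_i)=0$. Let $\chi$ run over the compact dual of the additive group generated by the $\phi(b)$, with its Haar probability measure. The number of solutions to the last equation is
$$\int\Bigl|\sum_{b=1}^H\chi(\phi(b))\Bigr|^{2k}\,d\chi.$$
If we restrict the sum to $b\in\mathcal G$ then we remove at most $D$ terms, and the integral becomes $T$. By Minkowski's inequality the full integral is at most $(T^{\frac1{2k}}+D)^{2k}\ll H^{k+\epsilon}$.
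\end{proof}

We now come to the main estimate. For an integer $L\geq1$ we define
$$E_f(q)=\max_{t\in\Z}\frac1L\sum_{l=1}^LJ_f(q;t+l)^2.$$
We write $\rad(q)$ for the product of the distinct primes dividing $q$, and we let
$$\mathcal Q=\{q\sim Q:\rad(q)\geq LH^k\}.$$

\begin{lem}\label{meansquare}
For any $\epsilon>0$ we have
$$\sum_{q\in\mathcal Q}E_f(q)\ll\Bigl(QH^{2k}+\frac{H^{4k}}{L}\Bigr)Q^\epsilon.$$
\end{lem}
\begin{proof}
We may suppose that $\mathcal Q$ is not empty, so that $H\leq 2Q$. For each $q\in\mathcal Q$ let $t_q$ attain the maximum in $E_f(q)$, and put
$$\Sigma_\nu=\sum_{q\in\mathcal Q}\sum_{l=1}^LJ_f(q;t_q+l)^\nu\qquad(\nu=1,2).$$
The sum to be estimated is $\Sigma_2/L$. The quantity $\Sigma_2$ counts quadruples $(q,l,\bb,\bb')$ for which both $\bb$ and $\bb'$ satisfy (\ref{cong}) with $t=t_q+l$. We say that $\bb$ and $\bb'$ are linked if one of them is diagonal or if $R_\bb$ and $R_{\bb'}$ have a common complex root.

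The quadruples in which $\bb$ or $\bb'$ is diagonal number at most $2k!H^k\Sigma_1$. If $\bb$ is not diagonal then $R_\bb$ has at most $2kD$ roots, so Lemma \ref{complex} shows that it is linked to $O(H^{k+\epsilon})$ non-diagonal vectors. By Cauchy's inequality, the total contribution of the linked pairs is therefore
$$\ll H^kQ^\epsilon\Sigma_1\ll H^kQ^\epsilon(QL\Sigma_2)^{\frac12}.$$

Now fix a pair $\bb,\bb'$ which is not linked. The ideal of $\Z[X]$ generated by $R_\bb$ and $R_{\bb'}$ contains an integer $\rho$ with $0<|\rho|\leq H^{O(1)}$. Indeed, if one of the two polynomials is constant then we take that constant, and otherwise we take their resultant. By Lemma \ref{numerator}, any $q$ occurring in a quadruple with this pair divides both $R_\bb(t_q+l)$ and $R_{\bb'}(t_q+l)$. Hence $q\mid\rho$. Since $\rho$ depends only on $\bb$ and $\bb'$, there are $O(Q^\epsilon)$ choices for $q$.

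Given $q$, let $q_0$ be the product of those primes which divide $q$ but not the leading coefficient of $R_\bb$. That coefficient is $O(H^k)$, so
$$q_0\gg\rad(q)H^{-k}\geq L.$$
The polynomial $R_\bb$ has at most $(2kD)^{\omega(q)}\ll Q^\epsilon$ roots modulo $q_0$, and each of them is congruent to $t_q+l$ for $O(1)$ values of $l\leq L$. Thus a pair which is not linked belongs to $O(Q^\epsilon)$ quadruples.

There are at most $H^{4k}$ such pairs, so we have shown that
$$\Sigma_2\ll\bigl(H^k(QL\Sigma_2)^{\frac12}+H^{4k}\bigr)Q^\epsilon.$$
This implies that $\Sigma_2\ll(QLH^{2k}+H^{4k})Q^\epsilon$, as required.
\end{proof}

The moduli outside $\mathcal Q$ will be discarded by means of the following well-known bound.

\begin{lem}\label{radical}
For $Z\geq1$, the number of $q\sim Q$ with $\rad(q)\leq Z$ is $O(ZQ^\epsilon)$.
\end{lem}
\begin{proof}
The number in question is at most
$$Z(2Q)^\epsilon\sum_{q=1}^\infty\frac1{q^\epsilon\rad(q)}=Z(2Q)^\epsilon\prod_p\Bigl(1+\frac1{p(p^\epsilon-1)}\Bigr),$$
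and the product converges.
\end{proof}

\section{Estimates for Bilinear Sums}

In this section $q$ is a single modulus, $(a,q)=1$, and $f,g,d$ are as in Theorem \ref{rational}. We write $w=\frac12d(d+1)$. The quantities $J_g$ and $E_g$ are defined like $J_f$ and $E_f$, with the same $k,H$ and $L$.

We first treat a box of side $H$. The argument is Karatsuba's double application of H\"older's inequality, in the form used for \cite[Theorem 3]{bgrings}, with an extra step to accommodate the polynomials.

\begin{lem}\label{window}
Let $t,t'\in\Z$, let $|\alpha_x|,|\beta_y|\leq1$, and let each $P_y$ be a real polynomial of degree at most $d$. Then the sum
$$T=\sum_{x=1}^H\sum_{y=1}^H\alpha_x\beta_y\,e\Bigl(\frac{af(t+x)g(t'+y)}{q}+P_y(x)\Bigr)$$
satisfies
$$\Bigl(\frac{|T|}{H^2}\Bigr)^{2k^2}\ll_{k,d}qH^{w-4k}J_f(q;t)J_g(q;t').$$
\end{lem}
\begin{proof}
By H\"older's inequality there are $\gamma_y$ of modulus $1$ such that
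$$|T|^k\leq H^{k-1}\sum_y\gamma_y\Bigl(\sum_x\alpha_x\,e\Bigl(\frac{af(t+x)g(t'+y)}{q}+P_y(x)\Bigr)\Bigr)^k.$$
We expand the $k$th power as a sum over $\xx=(x_1,\ldots,x_k)$ and move the sum over $y$ inside. Writing $u(\xx)=\sum_if(t+x_i)$, a second application of H\"older's inequality gives
$$|T|^{k^2}\leq H^{2k^2-2k}\sum_\xx\Bigl|\sum_y\gamma_y\,e\Bigl(\frac{au(\xx)g(t'+y)}{q}+\sum_{i=1}^kP_y(x_i)\Bigr)\Bigr|^k.$$
The inner sum depends on $\xx$ only through the class of $u(\xx)$ modulo $q$ and the vector
$$\mathbf s(\xx)=\Bigl(\sum_ix_i,\ldots,\sum_ix_i^d\Bigr),$$
which takes $O(H^w)$ values. Let $r(u,\mathbf s)$ be the number of $\xx$ giving rise to the pair $(u,\mathbf s)$. Then
$$|T|^{k^2}\leq H^{2k^2-2k}\sum_{\mathbf s}\sum_{u\bmod q}r(u,\mathbf s)\Bigl|\sum_y\gamma_{y,\mathbf s}\,e\Bigl(\frac{aug(t'+y)}q\Bigr)\Bigr|^k$$
for certain $\gamma_{y,\mathbf s}$ of modulus $1$. We have $\sum_{u,\mathbf s}r(u,\mathbf s)^2\leq J_f(q;t)$. Moreover, since $(a,q)=1$, orthogonality shows that
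$$\sum_{u\bmod q}\Bigl|\sum_y\gamma_{y,\mathbf s}\,e\Bigl(\frac{aug(t'+y)}q\Bigr)\Bigr|^{2k}\leq qJ_g(q;t')$$
for each $\mathbf s$. Cauchy's inequality therefore yields
$$|T|^{2k^2}\ll H^{4k^2-4k}J_f(q;t)\,H^wqJ_g(q;t'),$$
which is the stated bound.
\end{proof}

A sum over longer intervals is an average of such sums over consecutive values of $t$ and $t'$. This is how the quantities $E_f$ and $E_g$ arise.

\begin{lem}\label{sliding}
If $H\leq L\leq\min(|I_1|,|I_2|)$ then the sum (\ref{general}) satisfies
$$\Bigl(\frac{|S|}{|I_1||I_2|}\Bigr)^{2k^2}\ll_{k,d}qH^{w-4k}\bigl(E_f(q)+E_g(q)\bigr).$$
\end{lem}
\begin{proof}
Extend $\alpha_m$ and $\beta_n$ by zero outside $I_1$ and $I_2$. Let $I_j^*$ be the set of $t$ for which $\{t+1,\ldots,t+H\}$ meets $I_j$. This is an interval, and $|I_j|\leq|I_j^*|\leq2|I_j|$. Every element of $I_j$ can be written in exactly $H$ ways as $t+x$ with $t\in I_j^*$ and $1\leq x\leq H$. Hence
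$$S=\sum_{t\in I_1^*}\sum_{t'\in I_2^*}\frac{T(t,t')}{H^2},$$
where each $T(t,t')$ has the shape considered in Lemma \ref{window}. By H\"older's inequality and that lemma,
$$\Bigl(\frac{|S|}{|I_1^*||I_2^*|}\Bigr)^{2k^2}\ll qH^{w-4k}\Bigl(\frac1{|I_1^*|}\sum_{t\in I_1^*}J_f(q;t)\Bigr)\Bigl(\frac1{|I_2^*|}\sum_{t'\in I_2^*}J_g(q;t')\Bigr).$$
We can cover $I_1^*$ by at most $2|I_1^*|/L$ intervals of length $L$. By Cauchy's inequality the first average is therefore at most $(2E_f(q))^{\frac12}$. Similarly the second is at most $(2E_g(q))^{\frac12}$, so their product is at most $E_f(q)+E_g(q)$.
\end{proof}

\section{Proof of the Theorems}

\subsection{Proof of Theorems \ref{main} and \ref{rational}}

Theorem \ref{main} is the case $f=g=1/X$, $d=0$ of Theorem \ref{rational}, so it is enough to prove the latter. We abbreviate $\Delta_q(Y;f,g,d)$ to $\Delta_q$. Recalling that $c=w+1$, we choose
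$$H=\bigl\lceil Q^{\frac1{2k-c}}\bigr\rceil,\qquad L=\bigl\lceil Q^{\frac c{2k-c}}\bigr\rceil.$$
Then $2\leq H\leq L$. The length of an interval is an integer, so any interval of length at least $Y$ has length at least $L$.

The bound in Lemma \ref{sliding} does not depend on $a$, the intervals, the coefficients or the polynomials. It is therefore a bound for $\Delta_q^{2k^2}$. Summing it by means of Lemma \ref{meansquare}, applied to both $f$ and $g$, we obtain
$$\sum_{q\in\mathcal Q}\Delta_q^{2k^2}\ll Q^{1+\epsilon}H^{c-1}\Bigl(\frac Q{H^{2k}}+\frac1L\Bigr).$$
Our choice of parameters gives $Q\leq H^{2k-c}$ and $L\gg H^c$. The right hand side is thus $O(Q^{1+\epsilon}H^{-1})$, and H\"older's inequality shows that
$$\sum_{q\in\mathcal Q}\Delta_q\ll Q^{1+\epsilon}H^{-\frac1{2k^2}}\leq Q^{1-\frac1{2k^2(2k-c)}+\epsilon}.$$

Since $k\geq3c$, each of the remaining moduli satisfies
$$\rad(q)<LH^k\ll Q^{\frac{k+c}{2k-c}}\leq Q^{\frac45}.$$
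By Lemma \ref{radical} and the trivial bound $\Delta_q\leq1$, they contribute $O(Q^{\frac45+\epsilon})$. This is acceptable because $2k^2(2k-c)\geq90$. Theorem \ref{rational} follows.

\subsection{Proof of Theorem \ref{box}}

We may assume that $Q$ is large in terms of $\eta$. Fix $k\geq3$ with $\frac1{2k-1}\leq\eta$, and put
$$\delta_0=\frac1{2k^2(2k-1)},\qquad Z=Q^{\delta_0}.$$
Since $|I_3|\leq q$, we must count the pairs $(x,y)\in A_1\times A_2$ for which $a\overline{xy}/q$ lies in a certain arc of length $|I_3|/q$ modulo $1$. By the Erd\H{o}s--Tur\'an inequality, this count differs from $|A_1||A_2||I_3|/q$ by
$$\ll\frac{|I_1||I_2|}{Z}+\sum_{1\leq h\leq Z}\frac1h\Bigl|\sum_{x\in A_1}\sum_{y\in A_2}e\Bigl(\frac{ah\overline{xy}}q\Bigr)\Bigr|.$$
After cancelling $(h,q)$, the inner sum becomes a bilinear Kloosterman sum to the modulus $q/(h,q)$, with numerator coprime to that modulus. Its coefficients are the indicator functions of $A_1$ and $A_2$. The error is therefore $O(|I_1||I_2|\mathcal E(q))$, where
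$$\mathcal E(q)=\frac1Z+\sum_{1\leq h\leq Z}\frac{\Delta_{q/(h,q)}(Q^\eta)}h.$$
This quantity is independent of $a$, the intervals and the sets.

For each $h\leq Z$ and each $r\mid h$ we may apply Theorem \ref{main} with $Q/r$ in place of $Q$. This gives
$$\sum_{q\sim Q}\Delta_{q/(h,q)}(Q^\eta)\leq\sum_{r\mid h}\sum_{q'\sim Q/r}\Delta_{q'}(Q^\eta)\ll\tau(h)Q^{1-\delta_0+\epsilon},$$
and consequently
$$\sum_{q\sim Q}\mathcal E(q)\ll Q^{1-\delta_0+\epsilon}.$$
Taking $\delta=\epsilon=\delta_0/3$, we conclude that $\mathcal E(q)\leq Q^{-\delta}$ for all but $O(Q^{1-\delta})$ moduli $q\sim Q$. This proves Theorem \ref{box}.

\end{document}
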